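\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\z}{\mathfrak z}
\newcommand{\sss}{\mathbf s}
\newcommand{\ttt}{\mathbf t}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Holonomy, Casimir Classes and Linearization Near a Symplectic Leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
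We classify germs of smooth Poisson structures along an embedded symplectic leaf with given first jet and given transverse structure. Nothing is assumed about the leaf or the transverse Poisson cohomology. The invariants are a holonomy and a class of degree two with Casimir coefficients, and the only obstruction to realizing a holonomy lies in degree three. For isotropy of compact type, we prove that the linearization theorems of Crainic and M\u{a}rcu\c{t} hold for all embedded leaves with finitely generated fundamental group, compact or not, and we examine the necessity of the hypotheses. When the real monodromy map is an isomorphism onto the center, we compute the moduli space of germs for an arbitrary fundamental group.
\medskip

\textit{MSC classification}: 53D17, 53C12, 58H15.
\end{abstract}

\section{Introduction}

Near an embedded symplectic leaf $B$, a Poisson structure is encoded by a connection on the normal bundle, a fiberwise Poisson structure, and a function-valued $2$-form on $B$. This description is due to Vorobjev \cite{Vo1}. He showed that equivalent data give isomorphic structures, and deduced a relative Darboux theorem for structures with a common vertical part. That theorem requires every vertical Poisson vector field to be Hamiltonian, and a second cohomology group with Casimir coefficients to vanish. He also defined the linearized Poisson structure of a leaf, which depends only on the symplectic form and the transitive Lie algebroid $A$ of the leaf.

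Later work has mostly concerned isotropy algebras of compact type. In the semisimple case, Conn's theorem \cite{Cn} linearizes the transversal, and the remaining obstruction is a Casimir $2$-cocycle \cite{Vo2} (see also \cite{Br,DW}). Crainic and M\u{a}rcu\c{t} \cite{CM2} proved linearizability when the Poisson homotopy bundle $P$ is compact and $H^2(P;\R)=0$. M\u{a}rcu\c{t} \cite{Ma2} showed that any compact connected principal bundle integrating $A$ may serve as $P$. For noncompact leaves there are results over relatively compact parts of the leaf \cite{CM2}, formal results \cite{Ma1}, and results for structures of constant rank \cite{CM3}.

Our first result removes the cohomological hypotheses from the relative Darboux theorem and turns it into a classification, valid for every embedded leaf and every smooth transverse structure. Two germs with the same first jet are isomorphic relative to that jet if and only if their transversals admit an identification which respects the holonomy and for which a class $\kappa\in H^2(B;\C)$ vanishes (Theorem 3.1). Here $\C$ is a local system of Casimir functions. A holonomy occurs if and only if a class of degree three vanishes (Theorem 3.2). The transverse structure itself is part of the input, and we do not classify it.

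Our second result is a linearization theorem (Theorem 4.1). In M\u{a}rcu\c{t}'s linearization statement, only the structure group of $P$ needs to be compact, provided that $\pi_1(B)$ is finitely generated. The linearization then holds on a neighborhood of the whole leaf. Finite generation cannot be dropped. The vanishing condition, imposed on a suitable finite cover, is also necessary when that cover has first Betti number zero. One might expect it to be necessary always, but we give a counterexample; we have no necessary and sufficient condition on the first jet in that remaining case. Finally, we allow infinite linear holonomy. If the real monodromy map is an isomorphism onto the center of the isotropy algebra, the moduli space of germs is $H^2(\pi_1(B);\C)$ (Theorem 4.2). This gives linearization around compact leaves whose algebroid has no compact integration.

Several ideas are borrowed. Our holonomy refines the reduced Poisson holonomy of Fernandes \cite{Fe}, in the spirit of \cite{AZ}. Fischer and Laurent-Gengoux \cite{FL} obtained an analogous classification of formal singular foliations along a leaf. The pattern of classes in degrees two and three is that of Lie algebroid extensions \cite{Mz}, and the patching follows \cite{DD}. To work with smooth germs we use Lagrangian bisections \cite{CDW}. The linearization theorem combines the Levi decomposition of Monnier and Zung \cite{MZ} with a version of Thurston's stability argument \cite{Th}, which is applied to the holonomy and the transverse bracket at once.

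The paper is arranged as follows. Section 2 recalls coupling tensors and reduces their isomorphism to the equivalence of data. Section 3 contains the classification. Section 4 treats isotropy of compact type, and Section 5 gives examples. Two technical lemmas on Hamiltonian maps are proved in Appendix A.

\section{Coupling tensors}

Let $(B,\omega)$ be a connected embedded symplectic leaf. We identify a tubular neighborhood with the normal bundle $E\to B$. All objects are smooth germs along the zero section, over $B$ or an open subset of $B$. Let $I$ and $I^2$ be the spaces of functions vanishing on $B$ to first and second order. A map is \textit{tangent to the identity} if it has the same first jet along $B$ as the identity. Fiber preserving maps cover $\id_B$.

\subsection{Geometric data}

We consider triples $D=(\Gamma,\V,\F)$, where $\Gamma$ is an Ehresmann connection whose horizontal lifts $\hor(v)$ are tangent to $B$, $\V$ is a vertical bivector field vanishing on $B$, and $\F\in\Omega^2(B)\otimes C^\infty(E)$ restricts to $\omega$ on $B$. Write $\{\,,\}$ for the bracket of $\V$, put $X_f=\{f,\cdot\}$, and let $\partial_\Gamma$ be the covariant exterior derivative. We call $D$ \textit{Hamiltonian data} if
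\begin{equation}\label{ham}
\begin{gathered}
{[\![\V,\V]\!]}=0,\qquad L_{\hor(v)}\V=0,\\
[\hor(v),\hor(w)]-\hor[v,w]=-X_{\F(v,w)},
\end{gathered}
\end{equation}
and \textit{coupling data} if moreover $\partial_\Gamma\F=0$. By \cite[Theorem 2.1, Proposition 3.1]{Vo1}, there is a bijection $D\mapsto\Pi(D)$ from coupling data to Poisson germs having $(B,\omega)$ as a leaf. It commutes with fiber preserving diffeomorphisms.

The first jet of $\Pi(D)$ along $B$ is equivalent to the \textit{linear part}
\[
D^{(1)}=(\nabla,\Lambda,\F^{(1)}),\qquad \F^{(1)}=\omega-\ell\circ\mathcal R .
\]
Here $\ell$ identifies sections of $E^*$ with fiberwise linear functions. The algebroid of the leaf is $A=TB\oplus E^*$, with isotropy algebra $\g$, and $\nabla$ and $\mathcal R$ are the adjoint connection and the curvature of this splitting. The tensor $\Lambda$ is the fiberwise Lie--Poisson structure. The linear part is again coupling data, and $\Pi(D^{(1)})$ is the linearized structure \cite[Sections 4, 5]{Vo1}. We call $\Pi(D)$ \textit{linearizable} if a diffeomorphism germ preserving $B$ takes it to $\Pi(D^{(1)})$.

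For $\phi\in\Omega^1(B)\otimes I$, define new data $D_\phi$ by keeping $\V$ and setting
\begin{equation}\label{gauge}
\begin{aligned}
\hor_\phi(v)&=\hor(v)+X_{\phi(v)},\\
\F_\phi(v,w)&=(\F-\partial_\Gamma\phi)(v,w)-\{\phi(v),\phi(w)\}.
\end{aligned}
\end{equation}
Direct computation shows that this operation preserves \eqref{ham} and the form $\partial_\Gamma\F$, and that $(D_\phi)_\psi=D_{\phi+\psi}$. Integrating first for $\Gamma$ and then for $\F$, we obtain
\begin{equation}\label{int}
\frac{d}{dt}D_t=\frac{d}{ds}\Big|_{s=0}(D_t)_{s\phi_t}
\quad\Longrightarrow\quad D_1=(D_0)_{\int_0^1\phi_t\,dt}.
\end{equation}
For coupling data and a horizontal vector field $X$ vanishing on $B$, the proof of \cite[Lemma 3.1]{Vo1} gives
\begin{equation}\label{moser}
L_X\Pi(D)=-\frac{d}{ds}\Big|_{s=0}\Pi(D_{s\phi}),\qquad\phi=X\rfloor\F .
\end{equation}

\subsection{Equivalence}

We say that $D$ and $D'$ are \textit{equivalent} if $g^*D'=D_\phi$, where $g$ is fiber preserving and tangent to the identity and $\phi\in\Omega^1(B)\otimes I^2$. Equivalent data have the same linear part. The ``if'' part of the next statement is \cite[Theorem 3.1]{Vo1}, and the converse uses the homotopy computation of \cite{Vo2}.

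\begin{prop}\label{equiv}
The germs $\Pi(D)$ and $\Pi(D')$ are isomorphic by a map tangent to the identity if and only if $D$ and $D'$ are equivalent. A germ $\Pi(D)$ is linearizable if and only if $D$ is equivalent to $D^{(1)}$.
\end{prop}

\begin{proof}
If $\phi$ has values in $I^2$, solve $X_t\rfloor\F_{t\phi}=\phi$ with $X_t$ horizontal for $D_{t\phi}$. By \eqref{moser}, the flow of $X_t$ identifies $\Pi(D)$ with $\Pi(D_\phi)$. It is tangent to the identity.

Conversely, let $f^*\Pi(D)=\Pi(D')$, and assume only that $f$ induces the identity on $B$ and on its normal bundle. Join $\id$ to $f$ along short geodesics of a metric, obtaining an isotopy $f_t$ with the same property. Then $\Pi_t=f_t^*\Pi(D)$ satisfies $\dot\Pi_t=L_{Z_t}\Pi_t$, where $Z_t$ vanishes on $B$ and its linearization takes values in $TB$. Split $Z_t=X_t+Y_t$ into horizontal and vertical parts for $\Pi_t$. The field $Y_t$ vanishes to second order, so the flow $g_t$ of $-Y_t$ is fiber preserving and tangent to the identity. The family $g_t^*\Pi_t$ moves by the horizontal field $g_t^*X_t$. By \eqref{moser} and \eqref{int}, $g_1^*D'=D_\phi$ with $\phi\in\Omega^1(B)\otimes I$. If $f$ is tangent to the identity, then $X_t$, and hence $\phi$, vanishes to second order.

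Finally, let $f$ be any linearizing map and $k$ the induced automorphism of the vector bundle $E$. Applying the above to $k^{-1}f$ gives $g^*D=(k^*D^{(1)})_\phi$. If $\phi_1$ is the linear part of $\phi$, comparison of linear parts gives $D^{(1)}=(k^*D^{(1)})_{\phi_1}$. Hence $g^*D=(D^{(1)})_{\phi-\phi_1}$.
\end{proof}

Every isomorphism identifies the first jets. It therefore suffices to classify data with a fixed linear part up to equivalence.

\section{Classification}

In this section all data are Hamiltonian and have the same linear part, which is that of some coupling data.

\subsection{Holonomy}

A \textit{Hamiltonian map} is the time-one flow $k^h$ of $X_{h_t}$, where $h_t\in I^2$ for $0\le t\le1$. We use the same term on a single fiber. Hamiltonian maps are tangent to the identity, fix all Casimir functions, and form a normal subgroup of the group of fiber preserving automorphisms of $\V$.

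By \eqref{ham}, the Lie derivative of $D$ along $X_h$ is the infinitesimal transformation \eqref{gauge} with $\phi=-\partial_\Gamma h$. So \eqref{int} gives
\begin{equation}\label{hamgauge}
(k^h)^*D=D_\psi\quad\text{for some }\psi\in\Omega^1(B)\otimes I^2 .
\end{equation}

\begin{lem}\label{locglob}
Let $U\subset B$ be open. A fiber preserving map over $U$ which is Hamiltonian near each point of $U$ is Hamiltonian over all of $U$.
\end{lem}

The proof is given in Appendix A.

For $b\in B$, let $\T_b(D,D')$ be the set of Poisson germs $(E_b,\V_b)\to(E_b,\V'_b)$ tangent to the identity, taken modulo Hamiltonian maps. The parallel transports $P_\gamma$, $P'_\gamma$ along a path have the same linear part. Hence
\begin{equation}\label{transport}
[g]\mapsto[P'_\gamma\, g\,P_\gamma^{-1}]
\end{equation}
maps $\T_{\gamma(0)}$ to $\T_{\gamma(1)}$. We call a fiber preserving map $g$ \textit{compatible} if it is tangent to the identity, $g^*\V'=\V$, and $g^*\Gamma'=\Gamma_\phi$ for some $\phi$ with values in $I^2$. The last condition is local on $B$, by a partition of unity.

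\begin{lem}\label{local}
The transport \eqref{transport} depends only on the homotopy class of $\gamma$, so $\T(D,D')$ is a local system of sets. Compatible maps define parallel sections. Every parallel section over an open set $U$ comes from a compatible map over $U$, which is unique up to a Hamiltonian map.
\end{lem}

\begin{proof}
Trivialize $E$ over a coordinate ball centered at $b$ by parallel transport $P_\xi$ along rays. Then $\V$ is constant. Contracting the curvature identity with the radial field gives
\begin{equation}\label{radial}
\hor(\partial_i)=\partial_i+X_{a_i},\qquad
a_i(\xi)=-\int_0^1t\sum_j\xi^j\,\F_{ji}(t\xi)\,dt .
\end{equation}
The first jet of $a_i$ along $B$ depends only on the linear part of $D$. Therefore, for any representative $g_b$ of a class in $\T_b$, the map $g_\xi=P'_\xi g_bP_\xi^{-1}$ is compatible, with $\phi_i=g_b^*a'_i-a_i$.

Next, transport by $\Gamma_\phi$ differs from transport by $\Gamma$ by the Hamiltonian flow of $\phi(\dot\gamma)$. So every compatible $g$ satisfies
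\[
P'_\gamma\, g_{\gamma(0)}=g_{\gamma(1)}P_\gamma\, k_\gamma ,
\]
where $k_\gamma$ is Hamiltonian and depends smoothly on $\gamma$. Thus $[g]$ is parallel. Since every class extends to a parallel section over a ball, the transport is homotopy invariant. Taking $\gamma$ to be rays, we also see that two compatible maps defining the same section differ by a locally Hamiltonian map. By Lemma \ref{locglob}, this map is Hamiltonian.

For existence we use the following \textit{patching}. Choose a locally finite cover by balls $U_i$ and compact sets $K_i\subset U_i$ which still cover. Suppose that $g$ has been constructed over a neighborhood $N$ of $K=K_1\cup\dots\cup K_{i-1}$, and let $g_i$ represent the section over $U_i$. Over $N\cap U_i$ we have $g=g_ik^h$. Take a function $\chi$ on $B$ supported in $N\cap U_i$ and equal to $1$ near $K\cap K_i$. By \eqref{hamgauge}, $g_ik^{\chi h}$ is compatible. It agrees with $g$ near $K\cap K_i$, so the two glue near $K\cup K_i$. Induction on $i$ completes the proof.
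\end{proof}

\subsection{The equivalence criterion}

Consider forms on $B$ whose values are Casimir functions of $\V$ lying in $I^2$. We call them \textit{Casimir forms}. By \eqref{radial}, $\partial_\Gamma$ acts on them locally as the de Rham differential. So they form a fine resolution of a local system $\C=\C(D)$, whose stalk is the space of Casimir germs of $\V_b$ vanishing to second order. Their cohomology is $H^*(B;\C)$. When $\C$ is constant, integration over cycles identifies it with $\operatorname{Hom}(H_*(B),\C_b)$; compare \cite[Lemma 3]{CM3}. For a Casimir $2$-form $C$, put $D+C=(\Gamma,\V,\F+C)$.

Let $\tau$ be a parallel section of $\T(D,D')$, represented by a compatible map $g$. The data $g^*D'$ and $D_\phi$ have the same connection, vertical tensor and linear part. The curvature identity then gives
\begin{equation}\label{compare}
g^*D'=D_\phi+C,\qquad g^*(\partial_{\Gamma'}\F')=\partial_\Gamma\F+\partial_\Gamma C,
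\end{equation}
with $C$ a Casimir $2$-form. For coupling data, $C$ is closed.

\begin{thm}\label{main}
Let $\Pi(D)$ and $\Pi(D')$ be Poisson germs with the same first jet along an embedded symplectic leaf $B$. For every $\pi_1(B,b)$-invariant element $\tau\in\T_b(D,D')$, the class
\[
\kappa(\tau)=[C]\in H^2(B;\C)
\]
defined by \eqref{compare} depends only on $\tau$. The two germs are isomorphic by a map tangent to the identity if and only if there is an invariant $\tau$ with $\kappa(\tau)=0$.
\end{thm}

\begin{proof}
For fixed $g$, the form $\phi$ is unique up to a Casimir $1$-form $\beta$, and $D_{\phi+\beta}=D_\phi-\partial_\Gamma\beta$. So $[C]$ does not depend on $\phi$. By Lemma \ref{local}, any other representative of $\tau$ is $gk$ with $k$ Hamiltonian. By \eqref{hamgauge},
\[
(gk)^*D'=(k^*D)_{k^*\phi}+k^*C=D_{\psi+k^*\phi}+C .
\]
So $[C]$ does not depend on $g$. If $C=\partial_\Gamma\beta$, then $g^*D'=D_{\phi-\beta}$ is an equivalence. Conversely, an equivalence provides a compatible $g$ with $C=0$. Now apply Proposition \ref{equiv}.
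\end{proof}

For a simply connected leaf every $\tau$ is invariant, and we obtain the following.

\begin{cor}
Let $B$ be simply connected, with a linearizable transverse structure. Then $D$ is equivalent to $D^{(1)}+C$, with $[C]\in\operatorname{Hom}(\pi_2(B),\C_b)$. If also $\pi_2(B)\otimes\R=0$, then $\Pi(D)$ is linearizable, whatever the isotropy algebra.
\end{cor}

\subsection{Realization}

Fix coupling data $D$, and let $\G=\T(D,D)$, a local system of groups acting on $\C$. Let $\mathfrak M(D)$ be the set of equivalence classes of coupling data $D'$ with the same linear part and the same transverse structure, in the sense that $\T_b(D,D')\neq\emptyset$. Each $\T(D,D')$ is a $\G$-torsor. This defines the \textit{holonomy map}
\[
\operatorname{Hol}:\mathfrak M(D)\to H^1(\pi_1(B,b);\G_b)
\]
to the set of isomorphism classes of torsors. For a torsor $\T$, let $\C^\T$ be $\C$ twisted by $\T$. If $\T=\T(D,D')$, then $\C^\T=\C(D')$.

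\begin{thm}\label{real}
\emph{(i)} Every $\G$-torsor $\T$ determines a class $o(\T)\in H^3(B;\C^\T)$. The torsor is in the image of $\operatorname{Hol}$ if and only if $o(\T)=0$.

\emph{(ii)} The map $C\mapsto D'+C$ identifies the fiber of $\operatorname{Hol}$ through $D'$ with the quotient of $H^2(B;\C(D'))$ by the group of invariant elements $\tau\in\T_b(D',D')$, acting by
\[
[C]\cdot\tau=\tau^*[C]+\kappa(\tau).
\]
\end{thm}

\begin{proof}
\textbf{Step 1.} \textit{Hamiltonian data with holonomy $\T$.} We construct $D'$ and an isomorphism $\T(D,D')\cong\T$ by patching. Suppose they are given over a neighborhood $N$ of $K$. Over $U_i$ the torsor is trivial, so $D$ itself is a solution. Over $N\cap U_i$, the two isomorphisms determine a parallel section of $\T(D',D)$, and hence a relation $g^*D=D'_\phi+C$.

Extend $g$ over $U_i$ by $\hat g=\id+\chi(g-\id)$. Choose a second cutoff $\chi'$, supported where $\chi=1$ and equal to $1$ near $K\cap K_i$. Then
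\[
(\hat g^*D)_{-\chi'\phi}-\chi'C
\]
is a solution over $U_i$. Together with its isomorphism to $\T$, it agrees with $D'$ near $K\cap K_i$. This is the induction step.

\textbf{Step 2.} \textit{The obstruction.} By the Bianchi identity for $\Gamma'$, the form $\partial_{\Gamma'}\F'$ has Casimir values. They lie in $I^2$ because the linear part is coupling data. The form is closed because $\{\F'\wedge\F'\}=0$. Let $o(\T)$ be its class. By \eqref{compare}, this class does not depend on the solution chosen in Step 1, so it vanishes when $\T$ is realized. Conversely, if $\partial_{\Gamma'}\F'=\partial_{\Gamma'}C$, then $D'-C$ realizes $\T$.

\textbf{Step 3.} \textit{The fibers.} The data $D'$ and $D''$ have isomorphic torsors exactly when $\T(D',D'')$ has a parallel section. By \eqref{compare}, this means that $D''$ is equivalent to $D'+C$ for a closed Casimir form $C$. Composing relations \eqref{compare} gives $\kappa(\tau_1\tau_2)=\tau_2^*\kappa(\tau_1)+\kappa(\tau_2)$, so the stated formula defines an action. For the pair $(D'+C_1,D'+C_2)$, the class attached to $\tau$ is $\tau^*[C_2]+\kappa(\tau)-[C_1]$. Theorem \ref{main} now gives (ii).
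\end{proof}

\section{Isotropy of compact type}

Assume from now on that $\g=\s\oplus\z$, where $\s$ is compact semisimple and $\z$ is the center. The transverse structure need not be linearizable when $\dim\z\ge2$.

\subsection{Linearization theorems}

The connection $\nabla$ defines the \textit{reduced linear holonomy}
\[
\pi_1(B)\to\operatorname{Aut}(\g)/\operatorname{Inn}(\g)
\]
of \cite{GG}; see also \cite[Section 5.3]{Vo1}. Let $\hat B\to B$ be the covering defined by its kernel, $\Delta$ the deck group, and $\hat A$ the pullback of $A$. We write $H^*(\hat A)$ for Lie algebroid cohomology with trivial real coefficients.

Over $\hat B$, or any further covering, the center has a parallel basis $e_1,\dots,e_n$. Put $y_i=\ell(e_i)$, and write the central part of $\F^{(1)}$ as $\sum y_ic_i$. The $c_i$ are closed $2$-forms, and their classes define a linear map $c:\z^*\to H^2(\hat B;\R)$. The $1$-forms $\theta_i$ on $\hat A$ which are dual to the $e_i$ and vanish on $T\hat B\oplus\s$ satisfy $d_A\theta_i=c_i$.

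\begin{thm}\label{lin}
Let $B$ be an embedded symplectic leaf with isotropy of compact type, finite reduced linear holonomy, and finitely generated fundamental group.

\emph{(i)} If $H^2(\hat B;\R)\to H^2(\hat A)$ is onto, then $D$ is equivalent to $D^{(1)}+C$ for a closed Casimir form $C$.

\emph{(ii)} If $H^2(\hat A)=0$, then $\Pi(D)$ is linearizable along $B$.

\emph{(iii)} Suppose that $\g\neq0$ and $H^1(\hat B;\R)=0$. If $H^2(\hat A)\ne0$, there is a nonlinearizable germ with the same leaf $(B,\omega)$ and the same algebroid.
\end{thm}

\begin{cor}
Let $B$ be an embedded leaf with finitely generated fundamental group. Suppose that $A=TP/G$, where $G$ is compact and $P$ is a connected principal $G$-bundle with $H^2(P;\R)=0$. Then the Poisson structure is linearizable along $B$.
\end{cor}

Indeed, $P/G^0$ is a finite covering of $\hat B$, and the cohomology of the pullback of $A$ to it is $H^*(P;\R)$. So $H^2(\hat A)$ injects into $H^2(P;\R)$. For compact $B$, the corollary is \cite[Theorem 1(a)]{Ma2}.

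In the next theorem there is no restriction on $\pi_1(B)$ or on the holonomy. Let $\tilde B$ be the universal covering. Integrating the $c_i$ over spheres gives the \textit{real monodromy map} $\pi_2(B)\otimes\R\to\z$.

\begin{thm}\label{moduli}
Let $B$ be an embedded leaf with isotropy of compact type, and suppose that the real monodromy map is an isomorphism. Put $\C=\C(D^{(1)})$. Then $C\mapsto D^{(1)}+C$ is a bijection from
\[
H^2(\pi_1(B);\C_b)=\ker\big(H^2(B;\C)\to H^2(\tilde B;\C)\big)
\]
onto the set of equivalence classes of coupling data with linear part $D^{(1)}$. In particular, if $\pi_1(B)$ is virtually free, every germ with this first jet is linearizable.
\end{thm}

\subsection{Levi form along the leaf}

Write $E=E_\s\oplus E_\z$, with points $z=(x,y)$. The simply connected compact group $S_b$ of $\s_b$ acts on $E_b$ by the coadjoint action. \textit{Invariant} will mean invariant under these groups. The invariant functions are exactly the Casimir functions of $\Lambda$.

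\begin{lem}\label{conj}
Let $\mu_0,\mu_1:(E,\V)\to(E_\s,\Lambda)$ be fiberwise Poisson maps over an open set $U$, both vanishing on $B$ and having the projection as linear part. Then $\mu_1=\mu_0\circ k$ for a Hamiltonian map $k$ over $U$.
\end{lem}

This lemma is also proved in Appendix A.

\begin{prop}\label{levi}
Any coupling data are equivalent to data in \emph{Levi form}:
\[
\V=\Lambda+u,\qquad\hor=\hor^\nabla+Y,\qquad\F=\F^{(1)}+f .
\]
Here the bivector $u$ and the vector fields $Y(v)$ are tangent to $E_\z$, and the coefficients of $u$, $Y$ and $f$ are invariant functions in $I^2$.
\end{prop}

\begin{proof}
\textbf{Step 1.} By \cite[Theorem 1.1]{MZ}, a smooth Poisson structure vanishing at a point admits coordinates, tangent to the given ones, in which a compact semisimple subalgebra of the isotropy algebra has linear brackets. So a map $\mu$ as in Lemma \ref{conj} exists on each fiber. Transport by $\Gamma$ and $\nabla$ extends it over a ball. Lemma \ref{conj} and patching, with $\mu_i$ replaced by $\mu_ik^{\chi h}$, give a global $\mu$.

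The Hamiltonian fields of the components of $\mu$ integrate to an action of $S_b$ near the origin of each fiber. Average $y$ over this action, and use $(\mu,y)$ as new fiber coordinates. Then $\{x,y\}=0$ and $\V=\Lambda+u$. The Jacobi identity shows that $u$ is invariant.

\textbf{Step 2.} For a section $\xi$ of $\s$, put $\delta_v(\xi)=\hor(v)\ell(\xi)-\ell(\nabla_v\xi)\in I^2$. Since $\hor(v)$ and $\nabla_v$ are derivations,
\[
\delta_v([\xi,\eta])=\{\ell\xi,\delta_v\eta\}-\{\ell\eta,\delta_v\xi\}.
\]
Integrate this cocycle to $S_b$ and average over the Haar measure. This gives $\phi(v)\in I^2$, smooth in $b$ and linear in $v$, with $\delta_v(\xi)=\{\ell\xi,\phi(v)\}$. After replacing $D$ by $D_\phi$, we have $\hor(v)\ell(\xi)=\ell(\nabla_v\xi)$. So $Y(v)$ is tangent to $E_\z$. It commutes with $X_{\ell\xi}$, because both $\hor(v)$ and $\hor^\nabla(v)$ have bracket $X_{\ell(\nabla_v\xi)}$ with this field. Finally, the curvature identities of $D$ and $D^{(1)}$, applied to $\ell(\xi)$, give $\{f,\ell\xi\}=0$.
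\end{proof}

\subsection{A stability argument}

Let $B'\to\hat B$ be a connected covering and $A'$ the pullback of $A$. Over $B'$ the structure group of $\nabla$ reduces to $\operatorname{Inn}(\g)$. Invariant functions are therefore functions on $B'\times\g^*$, and $\nabla$ acts on them as the differential $d$ of $B'$. Put $\partial_i=\partial/\partial y_i$, $u_{ij}=\{y_i,y_j\}$ and $Y=\sum Y^i\partial_i$. The equations for coupling data in Levi form give
\begin{align}
du_{ij}+\sum_lY^l\partial_lu_{ij}&=\sum_l\big(u_{lj}\partial_lY^i+u_{il}\partial_lY^j\big),\label{e1}\\
dY^j+\sum_iY^i\wedge\partial_iY^j&=-\sum_i(c_i+\partial_if)\,u_{ij},\label{e2}\\
df+\sum_iY^i\wedge(c_i+\partial_if)&=0.\label{e3}
\end{align}
Thus the connection $d+Y$ on $B'\times\g^*$ preserves $u$, and its curvature is $u$-Hamiltonian. Its transport fixes $x$, commutes with the coadjoint action, and is tangent to the identity.

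\begin{prop}\label{stab}
Suppose that $\pi_1(B')$ is finitely generated and that the map $H^2(B';\R)\to H^2(A')$ is onto. Then $u=0$, and $d+Y$ is flat with trivial holonomy.
\end{prop}

\begin{proof}
\textbf{Step 1.} \textit{An ideal.} Fix $b_0\in B'$ and finitely many loops $\gamma$ generating $\pi_1(B',b_0)$. Write their holonomies as $(x,y)\mapsto(x,y+\delta_\gamma)$. Let $q=(q_1,\dots,q_N)$ list the germs $u_{ij}(b_0,\cdot)$ and the components of all $\delta_\gamma$. These germs vanish to second order, and we must prove that $q=0$.

Let $\langle q\rangle$ consist of the families of germs which, locally in the parameters, have the form $\sum a_\nu q_\nu$ with smooth $a_\nu$. Call a family of maps $h(x,y)=(x,y+\delta)$ \textit{small} if $\delta\in\langle q\rangle$. For such $h$, Hadamard's lemma gives
\begin{equation}\label{had}
q\circ h=Mq,\qquad M|_{z=0}=1,
\end{equation}
with a smooth matrix $M$. Hence small maps preserve $\langle q\rangle$ and form a group. The flow $h_t$ of a field $\sum Z^i_t\partial_i$ with $Z^i_t\in\langle q\rangle$ is small. Indeed, $q\circ h_t$ solves a linear differential equation whose coefficients vanish at $z=0$, so it satisfies \eqref{had}.

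Under a homotopy of loops, the holonomy changes by the flow of the curvature, transported to the fiber over $b_0$ and integrated along the loop. This field is Hamiltonian for $u(b_0,\cdot)$, so its components lie in $\langle q\rangle$. Every loop is homotopic to a word in the generators. Consequently, the holonomy of any smooth family of loops at $b_0$ is small.

\textbf{Step 2.} \textit{A change of coordinates.} Cover $B'$ by balls $U$. Transport $y$ from $b_0$ along a fixed path to the center of $U$, and then along rays, obtaining invariant functions $y^U$. The transition maps are holonomies of families of loops, so they are small.

In the coordinates $(x,y^U)$, the bivector $u$ equals $u(b_0,\cdot)$. The field $Y(v)$ is the parameter derivative of the holonomies of a family of loops: go out along the chosen path, move in the direction $v$, and return along the chosen path. So the components of $u$ and $Y$ lie in $\langle q\rangle$.

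Put $y'=\sum\rho_Uy^U$, choosing the cover and the partition of unity so that $y'=y$ over $b_0$. The change from $y^U$ to $y'$ is small. In the coordinates $(x,y')$, the data over $B'$ are therefore still in Levi form, $q$ is unchanged, and $u_{ij},Y^i\in\langle q\rangle$ everywhere. We work in these coordinates.

\textbf{Step 3.} \textit{Passage to a limit.} Suppose that $q\neq0$. Choose $z_m\to0$ with $\varepsilon_m=|q(z_m)|>0$ and $q(z_m)/\varepsilon_m\to w\neq0$. By Step 2, the limits
\[
\bar u_{ij}=\lim\frac{u_{ij}(\cdot,z_m)}{\varepsilon_m},\qquad
\bar Y^i=\lim\frac{Y^i(\cdot,z_m)}{\varepsilon_m}
\]
exist with all derivatives on compact subsets of $B'$. The first $y$-derivatives of $u$, $Y$ and $f$ vanish at $z=0$. Dividing \eqref{e1}--\eqref{e3} by $\varepsilon_m$, we obtain
\[
d\bar u_{ij}=0,\qquad d\bar Y^j=-\sum_ic_i\bar u_{ij},\qquad
\sum_i\bar Y^i\wedge c_i=-\lim\frac{df(\cdot,z_m)}{\varepsilon_m}.
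\]
The last form is closed and has zero periods, so it equals $d\eta_0$ for a $2$-form $\eta_0$ on $B'$. Now integrate $Y$ along the trajectory of $z_m$ over $\gamma$. By \eqref{had},
\[
\lim\frac{\delta^i_\gamma(z_m)}{\varepsilon_m}=\int_\gamma\bar Y^i .
\]
So the components of $w$ are the numbers $\bar u_{ij}$ and these integrals.

\textbf{Step 4.} \textit{A cocycle.} By the equations of Step 3, the form
\[
\eta=\eta_0+\sum_i\bar Y^i\wedge\theta_i+\tfrac12\sum_{i,j}\bar u_{ij}\,\theta_i\wedge\theta_j
\]
is a $2$-cocycle of $A'$. By hypothesis, $\eta=\eta_1+d_A\beta$ with $\eta_1$ a form on $B'$. The section $e_i$ is central in $\Gamma(A')$, so Cartan's formula gives
\[
-\bar Y^i+\sum_j\bar u_{ij}\theta_j=e_i\rfloor\eta=-d\big(\beta(e_i)\big).
\]
Hence $\bar u=0$ and every $\bar Y^i$ is exact. This gives $w=0$, a contradiction.

Thus $q=0$. Since transport preserves $u$, we have $u=0$ everywhere, and \eqref{e2} shows that the connection is flat. Its holonomy is trivial on the generators.
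\end{proof}

\subsection{Proofs of the theorems}

We need two preliminary facts. First, consider the Hochschild--Serre spectral sequence of $A'$ \cite{Mz}. It has $E_2^{p,r}=H^p(B';\R)\otimes\Lambda^r\z^*$ for $r\le2$, and $d_2\theta_i=[c_i]$. So $E_\infty^{2,0}=\operatorname{coker}c$ and $E_3^{0,2}=\Lambda^2\ker c$. This gives two implications:
\begin{equation}\label{ss}
\begin{aligned}
&H^2(A')=0\ \Longrightarrow\ c\text{ is onto};\\
&H^1(B';\R)=0,\ c\text{ onto},\ \dim\ker c\le1\ \Longrightarrow\ H^2(A')=0 .
\end{aligned}
\end{equation}

Second, let $\Av$ denote averaging over the groups $S_b$. It is integration over the leaves of $\Lambda$ against the normalized Liouville measure. So it kills all $\Lambda$-brackets and commutes with $\nabla$ and with the automorphisms of $\Lambda$. Suppose that $g^*(D^{(1)}+C')=(D^{(1)}+C)_\phi$ is an equivalence. Averaging the $2$-forms gives
\begin{equation}\label{av}
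\sum(g^*y_i)c_i+g^*C'=\sum y_ic_i+C-\partial_\nabla\Av\phi .
\end{equation}
The functions $g^*y_i$ are parallel Casimir functions over $\hat B$, because $g^*\nabla$ differs from $\nabla$ by Hamiltonian fields.

\begin{proof}[Proof of Theorem \ref{lin}]
(i) Put $D$ in Levi form. The group $\pi_1(\hat B)$ has finite index in $\pi_1(B)$, so it is finitely generated. By Proposition \ref{stab}, $u=0$, and over $\hat B$ there are $\Gamma$-parallel invariant functions $y'_i$ with linear parts $y_i$. Averaging over $\Delta$, we may assume that $y'$ is equivariant, so that it descends to a map $E\to E_\z$. In the coordinates $(x,y')$ we have $u=0$ and $Y=0$. Hence $D=D^{(1)}+C$.

(ii) By (i), we may take $D=D^{(1)}+C$. By \eqref{ss}, the classes $[c_i]$ span $H^2(\hat B;\R)$. So over $\hat B$ we have
\[
C=\sum f_ic_i+d\beta ,
\]
where $f_i\in\C_b$ and $\beta$ is a Casimir $1$-form. Average this equation over $\Delta$. Then $\beta$ and the map $g(x,y)=(x,y+f(x,y))$ descend to $B$. This map preserves $\Lambda$ and $\nabla$, and $g^*\F^{(1)}=\F^{(1)}+\sum f_ic_i$. Thus $g^*D^{(1)}=D_\beta$.

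(iii) An automorphism of $\g$ preserving every coadjoint orbit is inner. So $\Delta$ acts faithfully on the orbit space, and a generic orbit has trivial stabilizer. For a norm invariant under the holonomy, choose an invariant function
\[
\rho(z)=e^{-1/|z|^2}\chi(z/|z|),
\]
where $\chi\ne0$ is a bump function around such an orbit in the unit sphere, whose $\Delta$-translates have disjoint supports. By \eqref{ss}, either $c$ is not onto or $\dim\ker c\geq2$.

In the first case, choose a closed $2$-form $\beta$ and a real $2$-cycle $\sigma$ on $\hat B$ with $\int_\sigma\beta\neq0$ and $\int_\sigma c_i=0$ for all $i$. The form $C=\sum_{k\in\Delta}k^*(\rho\beta)$ descends to a closed Casimir form on $B$. If $D^{(1)}+C$ were equivalent to $D^{(1)}$, integrating \eqref{av} over $\sigma$ would give $\int_\sigma C=0$. But on the support of $\rho$ this integral equals $\rho\int_\sigma\beta$.

In the second case, choose primitives of the forms $\sum a_ic_i$, $a\in\ker c$, linearly and $\Delta$-equivariantly in $a$. Use them to change the splitting of $A$ so that these forms vanish. Take independent $a,a'\in\ker c$, viewed as constant vector fields on $\g^*$, and put
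\[
u=\sum_{k\in\Delta}k_*(\rho\,a\wedge a').
\]
Each summand is Poisson and commutes with $\Lambda$, and their supports meet only at the origin. Also $u^\#d\F^{(1)}=0$. Hence $(\nabla,\Lambda+u,\F^{(1)})$ is coupling data. At points arbitrarily close to $B$, its rank exceeds the maximal rank of the linearized structure. So it is not linearizable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
The hypothesis says that the $[c_i]$ form a basis of $H^2(\tilde B;\R)$. By \eqref{ss}, Proposition \ref{stab} applies to $B'=\tilde B$. So for $D$ in Levi form, $u=0$ and $d+Y$ is flat.

By \eqref{e3}, the form $F=\sum y_ic_i+f$ is $\partial_\Gamma$-closed, with Casimir values in $I$. Over $\tilde B$ its class is $\sum y'_i[c_i]$, for unique parallel invariant functions $y'_i$. Their linear parts are the $y_i$. By uniqueness, $y'$ is equivariant under $\pi_1(B)$ and descends to $B$. In the coordinates $(x,y')$ we have $D=D^{(1)}+C$, where $C=F-\sum y'_ic_i$ is exact over $\tilde B$. This proves surjectivity.

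Now let $C$ and $C'$ be exact over $\tilde B$ and give equivalent data. Taking classes in \eqref{av} over $\tilde B$ gives $g^*y=y$. By Lemma \ref{conj}, $x\circ g=x\circ k$ for a Hamiltonian map $k$ of $\Lambda$. Since $k$ also fixes $y$, we get $g=k$. So $g^*C'=C'$, and \eqref{av} gives $[C']=[C]$. The converse follows from Theorem \ref{main}.

Finally, the second cohomology of a virtually free group vanishes for coefficients in any real vector space.
\end{proof}

\section{Examples}

\begin{exam}[A compact leaf with infinite holonomy]
Kotschick \cite{Ko} constructs a closed symplectic $6$-manifold $B$ as a circle bundle over the mapping torus of a diffeomorphism $\Phi$ of the K3 surface $X$. The Euler class restricts to a primitive class $e$ on $X$, with $\Phi^*e=e$ and $\Phi^*\xi=\xi+e$ for some real class $\xi$. Then $\pi_1(B)=\mathbb Z$ and $H^2(\tilde B;\R)=H^2(X;\R)/\R e$. An isometry of $H^2(X;\R)$ which fixes $e$ and acts trivially on this quotient is the identity. So $\pi_1(B)$ acts on the lattice $\pi_2(B)$ with infinite order.

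Let $\z$ be the flat bundle with fiber $\pi_2(B)\otimes\R$. Since $\pi_1(B)=\mathbb Z$, there is a closed $\z$-valued $2$-form whose period map on spheres is the identity. Take it as the curvature of $A=TB\oplus\z$. By Theorem \ref{moduli}, every Poisson structure with this leaf and this algebroid is linearizable. The holonomy preserves no metric on $\z$, so $A$ has no compact integration, and \cite{CM2,Ma2} do not apply.
\end{exam}

\begin{exam}[Finite generation is needed]
The group of germs of diffeomorphisms of $[0,\infty)$ infinitely tangent to the identity at $0$ is perfect \cite{Se}. Extend these germs by the identity to the negative axis. Write a nontrivial germ as a product of commutators, do the same with each entry, and continue indefinitely. Introduce a new generator for each occurrence of a germ, with its expression as the corresponding relation. The presentation complex is a countable acyclic $2$-complex, since the cellular boundary sends each relation to its own generator. Its fundamental group acts nontrivially by germs.

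Let $Q$ be an open subset of a Euclidean space with this homotopy type, and put $B=T^*Q$. Suspend the action to a flat connection $\Gamma$ on $B\times\R$. The data $(\Gamma,0,\omega)$ have the trivial algebroid $A=TB\oplus\R$, and $H^2(A)=H^2(B)\oplus H^1(B)=0$. The holonomy of the symplectic foliation is nontrivial, so the germ is not linearizable.
\end{exam}

\begin{exam}[The condition $H^2(\hat A)=0$ is not always necessary]
Let $Q$ be a manifold homotopy equivalent to the mapping torus of a self-equivalence of $S^2\vee S^2$ acting on $H^2$ by $c\mapsto c$, $c'\mapsto c'+c$. Put $B=T^*Q$. By the Wang sequence, $H^1(B)=\R\alpha$, $H^2(B)=\R c$ and $\alpha\cup c=0$. Let $A=TB\oplus\R$ have curvature representing $-c$, so that $\hat B=B$. For a suitable $\eta_0$, the form $\eta_0+\alpha\wedge\theta$ is a cocycle. It is nontrivial, since its contraction with the central section is $-\alpha$, which is not exact. So $H^2(A)\neq0$.

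Nevertheless, every germ with this first jet is linearizable. Indeed, $\V=0$, so $\Gamma$ is flat. Let $h$ be its holonomy. Over $\tilde B$, the class of $\F-\omega$ is $ac+a'c'$, where $a$ and $a'$ are parallel functions and $a$ has linear part $y$. Invariance under the deck transformation gives
\[
a'\circ h=a',\qquad a\circ h=a-a' .
\]
Use $a$ as a coordinate. If $a'\neq0$ at a point near the origin, the iterates of $h$ or $h^{-1}$ move that point toward the origin by steps of constant length without ever crossing it. This is impossible, so $a'=0$ and $h=\id$. In the coordinate $a$ we have $D=D^{(1)}+C$, with $C$ exact over $\tilde B$. Since $H^2(\mathbb Z;\C_b)=0$, the form $C$ is exact over $B$.
\end{exam}

\appendix
\section{Appendix: the proofs of Lemmas \ref{locglob} and \ref{conj}}

All constructions below are fiberwise and depend smoothly on $b\in U$. Let $\Sigma$ be the germ of $E\oplus E^*$ along $B$. Its fibers are $T^*E_b$, with points $(z,p)$. Let $\sigma_t$ be the flow of the spray $\dot z=\V_z^\#p$, $\dot p=0$, and put
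\[
\Omega=\int_0^1\sigma_t^*\omega_{\rm can}\,dt,\qquad
\sss(z,p)=z,\qquad\ttt=\sss\circ\sigma_1 .
\]
We use the following theorem \cite{CM1,FM}: with the appropriate sign of $\omega_{\rm can}$, the form $\Omega$ is symplectic near the zero section, $\sss$ is Poisson, $\ttt$ is anti-Poisson, and the fibers of $\sss$ and $\ttt$ are symplectically orthogonal. The zero section $E$ is Lagrangian, and $\sss=\ttt=\id$ on it. Since $\V$ vanishes at the origin, $\Omega=\omega_{\rm can}$ and $d\sss=d\ttt$ there.

A \textit{bisection} is a smooth family of Lagrangian germs passing through the origins and transverse to $E^*$. For $h_t\in I^2$, let $\Phi^h$ be the time-one Hamiltonian flow of $\sss^*h_t$. Then $\sss\Phi^h=k^h\sss$ and $\ttt\Phi^h=\ttt$. The differential of $\Phi^h$ at the origin has the form $(z,p)\mapsto(z,p+Hz)$. So $L(h)=\Phi^h(E)$ is a bisection, and
\begin{equation}\label{bis}
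k^h=\sss\circ(\ttt|_{L(h)})^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 1.} \textit{Every bisection $L$ over $U$ is $L(h)$ for some $h$ over $U$.}

The homotopy operator in the variable $p$ gives a primitive of $\Omega-\omega_{\rm can}$ which vanishes on $E$, and vanishes to second order at the origin. Moser's argument gives a symplectomorphism $\Psi:(\Sigma,\omega_{\rm can})\to(\Sigma,\Omega)$ which fixes $E$ pointwise and is tangent to the identity at the origin. Then $\Psi^{-1}(L)$ is the graph of $df$, with $f\in I^2$.

The bisections $L_t=\Psi(\operatorname{graph}t\,df)$ are carried along by the flow of the function $F=\pm f\circ\sss\circ\Psi^{-1}$. Define $h_t\in I^2$ by requiring $\sss^*h_t=F$ on $L_t$. The Hamiltonian field of $\sss^*h_t-F$ is tangent to the Lagrangian $L_t$. So the flow of $\sss^*h_t$ also carries $E$ along the family $L_t$, and $L(h)=L$.

\medskip\noindent\textbf{Step 2.} \textit{If $k^h=k^{h'}$, there is a unique Casimir function $a\in I^2$ such that $L(h')=L(h+a)$.}

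First let $a\in I^2$ be any Casimir function, and let $W=(0,\pm da)$ be the $\omega_{\rm can}$-Hamiltonian field of $\sss^*a$. A point with $\V_z^\#p=0$ is fixed by $\sigma_t$, and $d\sigma_t$ fixes $W$ there. Also $\sigma_t^*\sss^*a=\sss^*a$. So at such points, $W$ is the $\Omega$-Hamiltonian field of $\sss^*a$ as well. Hence $L(a)$ is the graph of $\pm da$. Since $\sss^*a$ commutes with every $\sss^*h_t$, we have
\begin{equation}\label{central}
\Phi^{h+a}=\Phi^h\Phi^a=\Phi^a\Phi^h .
\end{equation}
This proves uniqueness.

For existence, let $k_t$ be the flow of $X_{h_t}$ and put $h''_t=(h'_t-h_t)\circ k_t$. Then $\Phi^{h''}=(\Phi^h)^{-1}\Phi^{h'}$ and $k^{h''}=\id$. The bisection $L(h'')$ is the graph of a $1$-form $\alpha$, and $\sss=\ttt$ on it by \eqref{bis}. Fix $z$, put $p=\alpha(z)$, and let $\varphi_t$ be the flow of the vector field $Z=\V^\#p$ on $E_b$. Then
\[
0=\varphi_1(z)-z=\Big(\int_0^1d_z\varphi_t\,dt\Big)Z(z).
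\]
Near the origin, $p$ is small and the matrix in parentheses is invertible. So $\V^\#\alpha=0$. Thus $\sigma_t$ fixes the graph of $\alpha$ pointwise, and $\alpha^*\omega_{\rm can}=\alpha^*\Omega=0$. Therefore $\alpha=\pm da$ for a Casimir function $a\in I^2$. This means $L(h'')=L(a)$, and \eqref{central} gives $L(h')=L(h+a)$.

\medskip\noindent\textbf{Step 3.} \textit{Proof of Lemma \ref{locglob}.}

Let $k=k^{h_i}$ over the members of an open cover of $U$. By Step 2, $L(h_j)=L(h_i+a_{ij})$ on overlaps. Uniqueness and \eqref{central} give $a_{ij}+a_{jl}=a_{il}$. For a partition of unity $\rho_l$ on $U$, put $a_i=\sum_l\rho_la_{il}$. These are Casimir functions, and $a_i-a_j=a_{ij}$. So the bisections $L(h_i+a_i)$ agree on overlaps. By Step 1, their union is $L(h)$ for some $h$ over $U$. By \eqref{bis}, $k^h=k$.

\medskip\noindent\textbf{Step 4.} \textit{Proof of Lemma \ref{conj}.}

The map $J=\mu_0\circ\sss-\mu_1\circ\ttt$ is a Poisson map from $\Sigma$ to $E_\s$. It vanishes at the origin together with its differential. So it generates a Hamiltonian action of $S_b$ near the origin, fixing the origin. This action preserves the fibration $\sss$, so its linearization preserves $E_b^*$.

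Linearize the action by Bochner averaging, and then make $\Omega$ constant by Moser's argument with the radial primitive. Both steps are canonical, and so depend smoothly on $b$. They are equivariant and tangent to the identity at the origin. The Lagrangian complements of $E_b^*$ form an affine space on which $S_b$ acts affinely. Averaging $E_b$ gives an invariant complement, and hence an invariant bisection $L$.

Since $L$ is invariant and Lagrangian, $J$ is constant on each of its fibers, and so vanishes on $L$. By Step 1, $L=L(h)$. Finally, \eqref{bis} gives $\mu_1=\mu_0\circ k^h$. \qed

\end{document}
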